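\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}
\title[A stochastic Crandall--Liggett theorem]
{Convergence of implicit approximations\\ under monotonicity alone:\\
a stochastic Crandall--Liggett theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The implicit Euler scheme is studied for stochastic evolution equations with an
arbitrary $m$-dissipative drift in a uniformly convex, $2$-smooth Banach space.
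It is shown to converge in mean square, uniformly in time, without coercivity,
growth, continuity or compactness assumptions on the drift, and without
regularity assumptions on the solution. The diffusion operators may be
unbounded. In Hilbert spaces the limit is characterized by a family of
inequalities. For regular data the scheme then converges with every order below
$1/8$, and an example shows that $1/8$ cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable, uniformly convex real Banach space whose duality map
$J:X\to X^*$ is Lipschitz continuous, with constant $L$. The main examples are
Hilbert spaces, where $L=1$, and the spaces $L_p$ with $2\le p<\infty$, where
$L=p-1$. Given independent Wiener processes $W^k$, consider the equation
\begin{equation}\label{eq}
du(t)\in A(u(t))\,dt+\sum_kB_k(u(t))\,dW^k(t),\qquad u(0)=u_0 .
\end{equation}
Here $A\subset X\times X$ is a nonlinear, unbounded and possibly multivalued
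operator, and $B=(B_k)$ is defined on its domain $D(A)$. The implicit Euler
scheme with step $\tau=T/m$ and grid $t_i=i\tau$ is
\[
u^\tau(t_{i+1})\in u^\tau(t_i)+\tau A(u^\tau(t_{i+1}))
+\sum_kB_k(u^\tau(t_i))\big(W^k(t_{i+1})-W^k(t_i)\big).
\]

For $B=0$ the convergence of this scheme was settled by Crandall and Liggett
\cite{CL}. It converges as soon as $A$ is dissipative and each step can be
solved, and the order is $1/2$ when $u_0\in D(A)$. The limit serves as the
definition of the solution. B\'enilan \cite{Be} characterized it by integral
inequalities.

The known results for stochastic equations require more. In the theory of
Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR}, the drift acts in a triple
$V\hookrightarrow H\hookrightarrow V^*$. Besides being monotone, it is coercive,
hemicontinuous and of controlled growth. Gy\"ongy and Millet \cite{GM1} proved
convergence of the scheme in this setting. In \cite{GM2,GM3} they bounded the
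mean square error by $C\tau^{2\nu}$, assuming strong monotonicity, Lipschitz
conditions and regularity of the solution, in particular
$E|u(t)-u(s)|_V^2\le C|t-s|^{2\nu}$.

Arbitrary maximal monotone drifts were treated in finite dimension by C\'epa
\cite{Ce}. For coercive ones of polynomial growth in $\RR^d$, order $1/4$ is
proved in \cite{EKKL}. In Hilbert spaces, generalized solutions have been
constructed under additional hypotheses on the drift or the noise; see
\cite{Ra,BeR,GT1,BR,MS}. Stability with respect to the drift is studied in
\cite{GT2}, and \cite{BLSSZ,LZ} are recent works on discretizations of particular
equations. In $2$-smooth Banach spaces, van Neerven and Veraar \cite{NV} proved
convergence uniformly in time for \emph{linear} $m$-dissipative drifts. To our
knowledge there has been no stochastic counterpart of the theorem of Crandall and
Liggett.

We prove such a theorem. Apart from the solvability of each step, the only
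assumption on the operators is the monotonicity condition
\[
2\la a-a',J(x-x')\ra+\mu\|B(x)-B(x')\|^2\le K\|x-x'\|^2,
\qquad (x,a),(x',a')\in A,
\]
with some $\mu>L$. It holds whenever $A$ is dissipative and $B$ is Lipschitz. In
Hilbert spaces it also allows noise depending on the gradient of the solution. We
show that for every square integrable $u_0$ with values in $\overline{D(A)}$
there is a continuous process $u$ such that
\[
\lim_{\tau\to0}E\max_{i\le m}\|u(t_i)-u^\tau(t_i)\|^2=0 .
\]
This is false in $L_p$ for $p<2$. If $D(A)$ lies in no closed hyperplane, then
$A$ and $B$ may be approximated at the same time, for instance by a space
discretization, with no condition linking the two approximations.

In Hilbert spaces we show that $u$ is the unique solution of \eqref{eq} in a
sense modelled on \cite{Be}. If $u_0\in D(A)$, and $B$ is Lipschitz and acts in
regular directions, then
\[
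E\max_{i\le m}|u(t_i)-u^\tau(t_i)|^2\le C\tau^{2\nu}\qquad\text{for every }\nu<1/8 .
\]
We construct an equation with one additive Wiener process for which this fails
for every $\nu>1/8$. Thus $1/8$ takes the place of the deterministic order $1/2$.
Unlike \cite{GM1,GM2}, we take $A$ and $B$ independent of $(t,\omega)$, and we do
not treat the borderline case $\mu=L$.

The proof of convergence compares two schemes at two different times. This idea is
due to \cite{CL,Be,Ko}. For stochastic conservation laws, Feng and Nualart
\cite{FN} observed that the resulting anticipating term has to be controlled for
only one of the two processes, and Karlsen and Storr{\o}sten \cite{KS} expressed
it by a Malliavin derivative. Those works rely on viscous approximations and on
the form of the equation. Two new steps replace this structure here. First,
dissipativity by itself prevents the drift from absorbing the noise, as long as
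the scheme stays near a fixed random variable. Second, this local fact forces the
asymptotic radius of the approximations, in the sense of Edelstein \cite{Ed}, to
remain zero. This removes the need for compactness.

In the Hilbert case the closest earlier work is that of R\u{a}\c{s}canu
\cite{Ra}. Condition (T1) below is his, and so is its use to bound the variation
of the drift. We observe that (T1) holds for every dissipative operator with a
suitable choice of the space in it.

Section 2 contains the assumptions, the scheme and its basic estimates.
Convergence is proved in Section 3, and uniqueness and the rate in Section 4.
Section 5 gives examples, including the one of order $1/8$. The letter $C$ stands
for constants whose value may differ at each occurrence.

\section{Preliminaries and the approximation scheme}

We work on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},P)$ with the usual
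conditions. It carries a finite or infinite sequence $W=(W^k)$ of independent
adapted Wiener processes, whose increments after time $t$ are independent of
$\cF_t$.

Let $\XX$ be the Banach space of sequences $b=(b_k)$ in $X$ for which
$bW(1):=\sum_kb_kW^k(1)$ converges in $L_2(\Omega;X)$, with
$\|b\|^2:=E\|bW(1)\|^2$. Finite sequences are dense in $\XX$. If $X$ is a Hilbert
space, then $\|b\|^2=\sum_k\|b_k\|^2$. We fix $T>0$ and write $\cL$ for the space
of predictable elements of $L_2(\Omega\times[0,T];\XX)$.

The duality map is determined by $\la x,Jx\ra=\|x\|^2=\|Jx\|^2$, and $2J$ is the
derivative of $\|\cdot\|^2$. Hence
\begin{equation}\label{smooth}
2\la y,Jx\ra\le\|x+y\|^2-\|x\|^2\le2\la y,Jx\ra+L\|y\|^2 .
\end{equation}
By uniform convexity, for each $x\in X$ and $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{convex}
\|y-x\|\le\eps+C_\eps\la x-y,Jx\ra\qquad\text{whenever }\|y\|\le\|x\| .
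\end{equation}
Indeed, the pairing is non-negative. If $\|y-x\|>\eps$, then
$\|x+y\|\le2\|x\|-c$ with $c=c(x,\eps)>0$, and the pairing is at least $c\|x\|$.

Let $A\subset X\times X$ and $B:D(A)\to\XX$, and let $\bar D$ be the closure of
$D(A)$. Our assumptions are as follows.

\medskip
{\bf (C1)} (\emph{Monotonicity}) There are $K>0$ and $\mu>L$ such that for all
$(x,a),(x',a')\in A$
\[
2\la a-a',J(x-x')\ra+\mu\|B(x)-B(x')\|^2\le K\|x-x'\|^2 .
\]

{\bf (C2)} (\emph{Range condition}) For $0<\eta\le\eta_0:=1/(2K)$ and $y\in X$
there is $(x,a)\in A$ with $x-\eta a=y$.

\smallskip
{\bf (C3)} The initial value $u_0$ belongs to $L_2(\cF_0;\bar D)$, the set of
square integrable, $\cF_0$-measurable, $\bar D$-valued random variables.
\medskip

If $y=x-\eta a$ and $y'=x'-\eta a'$, then \eqref{smooth} and (C1) give
\begin{equation}\label{res}
(1-K\eta)\|x-x'\|^2+\mu\eta\|B(x)-B(x')\|^2\le\|y-y'\|^2 .
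\end{equation}
So the point $x=:R_\eta y$ in (C2) is unique, $R_\eta$ is Lipschitz with constant
$1+K\eta$, and $B\circ R_\eta$ is Lipschitz. For $(x,a)\in A$ we have
$x=R_\eta(x-\eta a)$, whence
\begin{equation}\label{res2}
\|R_\eta y-x\|\le(1+K\eta)(\|y-x\|+\eta\|a\|).
\end{equation}
In particular $R_\eta z\to z$ as $\eta\to0$, for every $z\in\bar D$.

Some directions of the noise may be invisible to the scheme. They form the closed
subspace
\[
N:=\{y\in X:\ \la y,J(x-x')\ra=0\text{ for all }x,x'\in\bar D\}.
\]
Let $N^\perp\subset X^*$ be its annihilator.

\begin{lemma}\label{geom}
Assume (C1) and (C2).

(i) The set $\bar D$ is convex. If it lies in no closed affine hyperplane, then
$N=\{0\}$.

(ii) We have $R_\eta(x+y)=R_\eta x$ for $x\in X$, $y\in N$. For each $x\in X$
there is $y\in N$ with $J(x-y)\in N^\perp$.

(iii) For each $z\in\bar D$, the functionals $J(z-x)$, $x\in D(A)$, span a dense
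subspace of $N^\perp$.
\end{lemma}

\begin{proof}
(i) Convexity is classical. If $z$ is the midpoint of $z_1,z_2\in\bar D$, then
$\limsup_{\eta\to0}\|R_\eta z-z_i\|\le\|z_1-z_2\|/2$ for $i=1,2$, so
$R_\eta z\to z$ by uniform convexity. Consequently the multiples of the elements
of $\bar D-\bar D$ form a linear space. If it is dense, every $y\in N$ satisfies
$\la y,Jy\ra=0$.

(ii) Let $e=R_\eta(x+y)-R_\eta x$. By (C1),
$(1-K\eta/2)\|e\|^2\le\la y,Je\ra=0$. For the second assertion take the point $y$
of $N$ nearest to $x$.

(iii) After a translation, $z=0$. Since $X$ is reflexive, it suffices to show that
$y\in N$ whenever $\la y,Jx\ra=0$ for all $x\in\bar D$. For $v\in X$ and
$x\in\bar D$,
\begin{equation}\label{sunny}
\limsup_{\eta\to0}\,\la R_\eta v-v,J(R_\eta v-x)\ra\le0 .
\end{equation}
For $x\in D(A)$ this follows from (C1), because $R_\eta v$ stays bounded and
$R_\eta v-v\in\eta A(R_\eta v)$. It extends to $\bar D$ because $J$ is Lipschitz.
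Taking $v=\eps y$ and $x=0$, we see that $R_\eta(\eps y)\to0$ as $\eta\to0$.

Fix $x,x'\in\bar D$ and $\eps\in(0,1)$. Use \eqref{sunny} with $v=\eps(x+y)$ at
the points $x$ and $\eps x'$ of $\bar D$. For $\eta=\eta(\eps)$ small enough,
$q_\eps:=\eps^{-1}R_\eta v$ satisfies $\|q_\eps\|\le\|x\|+\eps$ and
\[
\la q_\eps-x-y,J(\eps q_\eps-x)\ra\le\eps,\qquad
\la q_\eps-x-y,J(q_\eps-x')\ra\le\eps .
\]
Let $\eps\to0$. The first inequality gives $\liminf\la q_\eps,Jx\ra\ge\|x\|^2$, so
$q_\eps\to x$ by \eqref{convex}. The second then gives $\la y,J(x-x')\ra\ge0$.
Exchanging $x$ and $x'$, we get $y\in N$.
\end{proof}

\noindent{\bf Approximation scheme.}
Let $\tau=T/m\le\eta_0$, $t_i=i\tau$ and $\Delta_iW=W(t_{i+1})-W(t_i)$. Denote by
$\kappa(t)$ the first grid point which is not smaller than $t$. Let $\cL_\tau$ be
the set of processes in $\cL$ which are constant and $\cF_{t_i}$-measurable on each
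$[t_i,t_{i+1})$. We put $u^\tau(0)=u_0$ and
\begin{equation}\label{scheme}
u^\tau(t_{i+1})=R_\tau\big(u^\tau(t_i)+B^\tau(t_i)\Delta_iW\big),\qquad0\le i<m .
\end{equation}
Here $B^\tau\in\cL_\tau$ is given by $B^\tau(0)=0$ and
$B^\tau(t_i)=B(u^\tau(t_i))$ for $i\ge1$. The first step carries no noise, as in
\cite{GM2}; in our setting $B(u_0)$ need not be defined. By \eqref{res}, all these
random variables are adapted and square integrable.

\begin{lemma}\label{stab}
Assume (C1) and (C2). Let $u_{i+1}=R_\tau(u_i+m_i)$ and
$u'_{i+1}=R_\tau(u_i'+m_i')$ for $0\le i<l$, with $u_0,u_0'\in L_2(\cF_0;X)$. Suppose
that $m_i,m_i'\in L_2(\cF_{t_{i+1}};X)$ have zero conditional mean given
$\cF_{t_i}$. Let $(x,a)$ be $\cF_0$-measurable with finitely many values in $A$.
Then for $q\ge2$
\begin{gather}
E\max_{i\le l}\|u_i-x\|^q\le
CE\Big(\|u_0-x\|^2+\sum_{i<l}\|m_i\|^2+t_l^2\|a\|^2\Big)^{q/2},\label{s1}\\
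E\max_{i\le l}\|u_i-u_i'\|^2\le
CE\Big(\|u_0-u_0'\|^2+\sum_{i<l}\|m_i-m_i'\|^2\Big),\label{s2}
\end{gather}
where $C$ depends only on $q$, $K$, $L$ and an upper bound for $t_l$. Moreover,
\begin{multline}\label{s3}
(1-K\tau)^lE\|u_l-u'_l\|^2+\mu\tau\sum_{i=1}^l(1-K\tau)^iE\|B(u_i)-B(u_i')\|^2\\
\le E\|u_0-u_0'\|^2+L\sum_{i<l}(1-K\tau)^iE\|m_i-m_i'\|^2 .
\end{multline}
\end{lemma}

\begin{proof}
We may assume that the right-hand side of \eqref{s1} is finite. By \eqref{res2},
$e_i=u_i-x$ satisfies $\|e_{i+1}\|\le(1+K\tau)(\|e_i+m_i\|+\gamma_i)$ with
$\gamma_i=\tau\|a\|$. Dividing $e_i$, $m_i$ and $\gamma_i$ by $(1+K\tau)^i$ removes
the factor $1+K\tau$. With $e^*=\max_i\|e_i\|$, \eqref{smooth} then yields
\[
(e^*)^2\le\|e_0\|^2+2\max_j\Big|\sum_{i<j}\la m_i,Je_i\ra\Big|
+L\sum_i\|m_i\|^2+2e^*\sum_i\gamma_i .
\]
The quadratic variation of the martingale is at most $(e^*)^2\sum_i\|m_i\|^2$. The
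Burkholder--Davis--Gundy and Young inequalities give \eqref{s1}. The same argument
with $\gamma_i=0$ gives \eqref{s2}. Finally, by \eqref{res} and \eqref{smooth},
\begin{multline*}
(1-K\tau)E\|u_{i+1}-u'_{i+1}\|^2+\mu\tau E\|B(u_{i+1})-B(u'_{i+1})\|^2\\
\le E\|u_i-u_i'\|^2+LE\|m_i-m_i'\|^2 .
\end{multline*}
Multiplying by $(1-K\tau)^i$ and summing, we obtain \eqref{s3}.
\end{proof}

We also use this lemma on grids starting at a positive time, and conditionally on
the initial $\sigma$-algebra.

\section{Convergence results}

\begin{Th}\label{main}
Let (C1)--(C3) hold. Then there are a continuous adapted $\bar D$-valued process
$u$, with $E\sup_{t\le T}\|u(t)\|^2<\infty$, and a process $G\in\cL$ such that
\begin{equation}\label{conv}
E\max_{0\le i\le m}\|u(t_i)-u^\tau(t_i)\|^2+E\int_0^T\|G(t)-B^\tau(t)\|^2\,dt\to0
\end{equation}
as $m\to\infty$. If $u'$ corresponds to another initial value $u_0'$, then
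\[
E\|u(t)-u'(t)\|^2\le e^{Kt}E\|u_0-u_0'\|^2 .
\]
\end{Th}

Following the deterministic terminology, we call $u$ the \emph{mild solution} of
\eqref{eq}. If $B$ is Lipschitz on $X$, then clearly $G=B(u)$.

The operators may be approximated too. We use the following condition.

\medskip
{\bf (C4)} The pairs $(A_n,B_n)$ satisfy (C1) and (C2) with the same $K$ and $\mu$
as $(A,B)$. Their resolvents satisfy $R^n_\eta y\to R_\eta y$ and
$B_n(R^n_\eta y)\to B(R_\eta y)$ for all $y\in X$ and $\eta\le\eta_0$. Moreover,
$u_{0,n}\to u_0$ in $L_2(\cF_0;X)$ and $\tau_n=T/m_n\to0$.

\begin{Th}\label{TK}
Let (C1)--(C4) hold, and suppose that $D(A)$ lies in no closed affine hyperplane.
Then the approximations \eqref{scheme} built from $A_n$, $B_n$, $u_{0,n}$ and
$\tau_n$ converge, in the sense of \eqref{conv}, to the pair $(u,G)$ of
Theorem \ref{main}.
\end{Th}

Both theorems reduce to the case where the noise coefficient is prescribed. For
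$G_n\in\cL_{\tau_n}$ define, on the grid of step $\tau_n$,
\begin{equation}\label{add}
u_n(0)=u_{0,n},\qquad u_n(t_{i+1})=R^n_{\tau_n}\big(u_n(t_i)+G_n(t_i)\Delta_iW\big).
\end{equation}
Let $\Gamma_n(G_n)\in\cL_{\tau_n}$ be equal to $0$ at time $0$ and to
$B_n(u_n(t_i))$ at $t_i$, $i\ge1$.

\begin{proposition}\label{key}
Let (C1)--(C4) hold. Suppose that either $N=\{0\}$, or $(A_n,B_n)=(A,B)$ for all
$n$. If $G_n\to G$ in $\cL$, then there are a continuous adapted $\bar D$-valued
process $S(G)$ and a process $\Gamma(G)\in\cL$ such that
\[
E\sup_{t\le T}\|u_n(\kappa(t))-S(G)(t)\|^2\to0,\qquad
\Gamma_n(G_n)\to\Gamma(G)\ \text{ in }\cL .
\]
The limits depend only on $A$, $B$, $u_0$ and $G$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{TK}]
The proposition applies in both cases, by Lemma \ref{geom}(i). Put
\[
|G|_n^2=E\int_0^T(1-K\tau_n)^{\lfloor t/\tau_n\rfloor}\|G(t)\|^2dt,\qquad
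|G|_\infty^2=E\int_0^Te^{-Kt}\|G(t)\|^2dt .
\]
The weights converge uniformly. By \eqref{s3}, $\Gamma_n$ is a contraction for
$|\cdot|_n$, with constant $c=(L/\mu)^{1/2}<1$. Every element of $\cL$ is a limit
of elements of $\cL_{\tau_n}$. Hence $\Gamma$ is a contraction for
$|\cdot|_\infty$. Let $G$ be its fixed point, and choose
$\tilde G_n\in\cL_{\tau_n}$ converging to $G$. The noise coefficient $G_n$ of the
scheme \eqref{scheme} is the fixed point of $\Gamma_n$. Therefore
\[
(1-c)|G_n-\tilde G_n|_n\le|\Gamma_n(\tilde G_n)-\tilde G_n|_n\to|\Gamma(G)-G|_\infty=0 .
\]
So $G_n\to G$, and the proposition gives \eqref{conv} with $u=S(G)$. The last
assertion of Theorem \ref{main} follows from \eqref{s3}, since $\mu>L$.
\end{proof}

The proof of the proposition needs two lemmas. For both, fix $0\le T_0<T_1\le T$
and a finite deterministic sequence $b=(b_k)$ with
\begin{equation}\label{visible}
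Jb_k\in N^\perp\quad\text{for all }k .
\end{equation}
Only finitely many components of $W$ are then involved, and we discard the others.
Suppose that $G_n(t_i)=b$ for $T_0\le t_i<T_1$, and that $E\max_i\|u_n(t_i)\|^2$ is
bounded in $n$. Unless indicated otherwise, constants depend only on $b$, $K$, $T$
and $X$.

\medskip\noindent{\bf The test scheme.}
Let $s\in[T_0,T_1)$ and $z\in L_2(\cF_s;\bar D)$. For a small $\delta>0$ and an
integer $p\ge4$, put $\sigma=\delta/p$, $s_j=s+j\sigma$,
$\zeta_j=W(s_j)-W(s_{j-1})$ and
\[
v_0=z,\qquad v_j=R_\sigma(v_{j-1}+b\zeta_j).
\]
Take a smooth probability density $\rho$ supported in $[2,3]$, and set
\begin{equation}\label{w}
w(r)=\int_{r-\sigma}^r\delta^{-1}\rho(r'/\delta)\,dr' .
\end{equation}
Then $w$ is supported in $[2\delta,3\delta+\sigma]$,
$|w^{(l)}|\le C\sigma\delta^{-l-1}$ for $l\le2$, and $\sum_jw(s_j-t)=1$ for
$t\ge s$. We shall compare $u_n$ and $B_n(u_n)$ with
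\[
V(t)=\sum_jw(s_j-t)E(v_j|\cF_t),\qquad U(t)=\sum_jw(s_j-t)B(v_j).
\]
Given $z$, each $v_j$ is a Lipschitz function of $\zeta_1,\dots,\zeta_j$. Writing
the conditional expectations as Gaussian integrals, we see that $V$ is continuous,
both pathwise and in $L_2$. It is adapted, and it takes values in the closed convex
set $\bar D$.

Lipschitz maps from a Euclidean space into the reflexive space $X$ are
differentiable almost everywhere. Suppose that, given $\cF_t$, a random element $Y$
of $X$ is a Lipschitz function of the increments of $W$ over finitely many disjoint
intervals after $t$. Write $D^k_rY$ for its derivative with respect to the increment
of $W^k$ over the interval containing $r$. Let $g:X\to\RR$ be Lipschitz, and let
$\varphi$ be a step function vanishing on $[0,t]$. Gaussian integration by parts in
the direction $\varphi$ gives
\begin{equation}\label{ibp}
\Big|E\Big(g(Y)\int\varphi\,dW^k\,\Big|\,\cF_t\Big)\Big|\le
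\operatorname{Lip}(g)\,E\Big(\Big\|\int\varphi(r)D^k_rY\,dr\Big\|\,\Big|\,\cF_t\Big).
\end{equation}
Note that $g$ itself need not be differentiable.

Let $I_j=[\max(s,s_j-4\delta),s_j]$, and let $W^k(I_j)$ be the increment of $W^k$
over $I_j$. The Lipschitz bound on $R_\sigma$ shows that
\begin{equation}\label{Dv}
\|D^k_rv_j\|\le e^{4K\delta}\|b_k\|\qquad\text{for a.e. }r\in I_j .
\end{equation}
If there were no drift, $D^k_rv_j$ would equal $b_k$. We measure how much of the
recent noise the drift has absorbed by
\begin{align}
\vartheta_j&=\frac1\delta\sum_kE\int_{I_j}\la b_k-D^k_rv_j,Jb_k\ra\,dr\notag\\
&=\frac1\delta\sum_k\Big(|I_j|\,\|b_k\|^2-E\big[\la v_j,Jb_k\ra W^k(I_j)\big]\Big),
\label{theta}
\end{align}
and we put
\[
\Theta(t,t')=\limsup_{\delta\to0}\,\limsup_{p\to\infty}\ \sigma\sum_{t<s_j\le t'}|\vartheta_j|,
\qquad s\le t\le t'\le T_1 .
\]
This is a subadditive function of the interval. By \eqref{Dv},
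$|\vartheta_j|\le C$, so $\Theta(t,t')\le C(t'-t)$.

\begin{lemma}\label{compare}
For every $\eps>0$ there is $C_\eps$, independent of $s$ and $z$, such that for
$0<h\le T_1-s$
\begin{multline*}
\limsup_{\delta\to0}\limsup_{p\to\infty}\limsup_{n\to\infty}\ \sup_\theta
E\Big(\|u_n(\theta)-V(\theta)\|^2
+\tau_n\!\!\sum_{\kappa(s)<t_i\le\theta}\!\!\|B_n(u_n(t_i))-U(t_i)\|^2\Big)\\
\le e^{Kh}\Big(\limsup_{n\to\infty}E\|u_n(\kappa(s))-z\|^2+\eps h+C_\eps\Theta(s,s+h)\Big).
\end{multline*}
Here $\theta$ runs over the stopping times whose values are grid points between
$\kappa(s)$ and $\kappa(s+h)$.
\end{lemma}

\begin{proof}
Define $v_j^n$, $V^n$, $U^n$ and $\vartheta^n_j$ with $(A_n,B_n)$ in place of
$(A,B)$. Fix $\delta$ and $p$. By (C4), \eqref{res} and dominated convergence,
$v_j^n\to v_j$ and $B_n(v^n_j)\to B(v_j)$ in $L_2$. Hence $V^n\to V$ and $U^n\to U$
in mean square, uniformly in time, by Doob's inequality. Also
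$\vartheta_j^n\to\vartheta_j$, by the second expression in \eqref{theta}. So we may
compute with these objects, and we drop the index $n$.

We assume $\tau\le\sigma$. The points $R^n_{\eta_0}0$ provide a bounded sequence of
elements of the graphs $A_n$. Thus \eqref{s1} bounds $E\|v_j\|^2$ by a constant
$C_z$ independent of $n$, $p$ and $\delta$. Write $u_i=u_n(t_i)$,
$E_i=E(\cdot|\cF_{t_i})$, $w_{ij}=w(s_j-t_i)$ and
\begin{gather*}
\Xi_i=\delta^{-1}\big(W(t_i+\delta)-W(t_i)\big),\\
f_{ij}=E_i\|u_i-v_j\|^2,\qquad Q_{ij}=E_i\la b\,\Xi_i,J(u_i-v_j)\ra .
\end{gather*}
The functions $g_k(x)=\la b_k,Jx\ra$ are Lipschitz, so $|Q_{ij}|\le C$ by
\eqref{ibp}.

\emph{Step 1: the drift.} We have $u_{i+1}-\tau a=u_i+b\Delta_iW$ and
$v_j-\sigma a'=v_{j-1}+b\zeta_j$, with $a\in A(u_{i+1})$ and $a'\in A(v_j)$. For
$x=u_{i+1}-v_j$, \eqref{smooth} gives
\[
\frac{\|x\|^2-\|x-\tau a\|^2}{\tau}+\frac{\|x\|^2-\|x+\sigma a'\|^2}{\sigma}
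\le2\la a-a',J x\ra .
\]
Since $\mu>L\ge1$, it follows from (C1) that
\begin{multline}\label{kob}
(1-K\tau)\|u_{i+1}-v_j\|^2+\tau\|B(u_{i+1})-B(v_j)\|^2\le\|u_i+b\Delta_iW-v_j\|^2\\
+\frac\tau\sigma\big(\|u_{i+1}-v_{j-1}-b\zeta_j\|^2-\|u_{i+1}-v_j\|^2\big).
\end{multline}

\emph{Step 2: the noise.} Put $d_j(r)=1_{I_j}(r)\sum_kE\|D^k_rv_j-b_k\|$. We claim
that, whenever $[t_i,t_i+\delta]\subset I_j$,
\begin{align}
E_i\|u_i+b\Delta_iW-v_j\|^2&=f_{ij}+\tau Q_{ij}+\tau r_{ij},\label{na}\\
E_i\|u_i-v_j-b\zeta_{j+1}\|^2&=f_{ij}-\sigma Q_{ij}+\sigma r'_{ij},\label{nb}
\end{align}
where
\begin{equation}\label{rij}
E|r_{ij}|+E|r'_{ij}|\le C\Big(p^{-1/2}+\frac1\tau\int_{t_i}^{t_{i+1}}d_j\,dr
+\frac1\delta\int_{t_i}^{t_i+\delta}d_j\,dr\Big).
\end{equation}

For \eqref{na}, let $Y_\lambda=u_i+\lambda b\Delta_iW-v_j$. Then
\[
\|Y_1\|^2-\|Y_0\|^2=2\sum_k\int_0^1g_k(Y_\lambda)\Delta_iW^k\,d\lambda .
\]
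Take
$\varphi=\tau^{-1}1_{(t_i,t_{i+1}]}-(1-\lambda)\delta^{-1}1_{(t_i,t_i+\delta]}$.
Its integral is $\lambda$, so
\[
\int\varphi\,D^k_rY_\lambda\,dr
=-\lambda(1-\lambda)\frac\tau\delta\,b_k-\int\varphi\,(D^k_rv_j-b_k)\,dr .
\]
By \eqref{ibp} we may therefore replace $\Delta_iW^k/\tau$ by $(1-\lambda)\Xi^k_i$
under $E_i$, with an error of the size allowed in \eqref{rij}. After that, replacing
$g_k(Y_\lambda)$ by $g_k(Y_0)$ costs at most
$CE(|\Delta_iW||\Xi_i|)\le Cp^{-1/2}$. Since $2\int_0^1(1-\lambda)\,d\lambda=1$, we
obtain \eqref{na}.

For \eqref{nb}, let $Y_\lambda=u_i-v_j-\lambda b\zeta_{j+1}$ and
$\varphi=\sigma^{-1}1_{(s_j,s_{j+1}]}-\lambda\delta^{-1}1_{(t_i,t_i+\delta]}$. Now
\begin{gather*}
\|Y_1\|^2-\|Y_0\|^2=-2\sum_k\int_0^1g_k(Y_\lambda)\zeta^k_{j+1}\,d\lambda,\\
\int\varphi\,D^k_rY_\lambda\,dr=\frac\lambda\delta\int_{t_i}^{t_i+\delta}(D^k_rv_j-b_k)\,dr .
\end{gather*}
So $\zeta^k_{j+1}/\sigma$ may be replaced by $\lambda\Xi_i^k$, and then
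$g_k(Y_\lambda)$ by $g_k(Y_0)$, with errors of the same size. This proves the claim.

\emph{Step 3: summation.} Set
\[
F_i=\sum_jw_{ij}f_{ij},\qquad Q_i=\sum_jw_{ij}Q_{ij},\qquad
H_i=\frac1\sigma\sum_j(w_{i,j+1}-w_{ij})f_{ij}.
\]
Each sum has at most $Cp$ non-zero terms. The bounds on $w'$ and $w''$ give
\begin{gather*}
E\Big|\sum_jw_{i+1,j}f_{ij}-F_i+\tau H_i\Big|\le C_z\tau\sigma\delta^{-2},\\
\Big|\sum_jw_{i+1,j}Q_{ij}-Q_i\Big|+\Big|\sum_jw_{i+1,j}Q_{i+1,j-1}-Q_{i+1}\Big|\le C/p,
\end{gather*}
where $C_z$ now depends also on the bound for $u_n$. Summation by parts gives
\[
\frac1\sigma\sum_jw_{i+1,j}(f_{i+1,j-1}-f_{i+1,j})=H_{i+1}.
\]

Let $\kappa(s)\le t_i<\kappa(s+h)$. If $w_{i+1,j}\ne0$, then \eqref{na} applies to
the pair $(i,j)$ and \eqref{nb} to the pair $(i+1,j-1)$. Multiply \eqref{kob} by
$w_{i+1,j}$, sum over $j$ and apply $E_i$. With Jensen's inequality we get
\begin{multline}\label{super}
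E_i\big((1-K\tau)F_{i+1}+\tau\|B(u_{i+1})-U(t_{i+1})\|^2\big)\\
\le F_i+\tau E_i(H_{i+1}-Q_{i+1})-\tau(H_i-Q_i)+\tau e_i .
\end{multline}
By \eqref{rij} and $w\le C\sigma/\delta$, the remainders satisfy
\[
\tau\sum_iE|e_i|\le Cp^{-1/2}+\frac{C_z}{p\delta}
+C\sigma\sum_{s<s_j\le s+h+4\delta}\frac1\delta\int d_j\,dr .
\]
In view of \eqref{Dv} we can apply \eqref{convex} with $x=b_k$ and
$y=e^{-4K\delta}D^k_rv_j$. This gives
$\delta^{-1}\int d_j\,dr\le C\eps+C_\eps(|\vartheta_j|+\delta)$. Hence the triple
upper limit of $\tau\sum_iE|e_i|$ is at most $C\eps h+C_\eps\Theta(s,s+h)$.

Multiply \eqref{super} by the $\cF_{t_i}$-measurable variable $1_{t_i<\theta}$, sum
over $i<l$, and take expectations. The terms with $H$ and $Q$ telescope. They
contribute at most $2\tau E\max_i(|H_i|+|Q_i|)$. This tends to zero as
$n\to\infty$, because for fixed $\delta$ and $p$ the variables $|H_i|$ are bounded
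by a constant times
\[
1+\max_i\|u_i\|^2+\|z\|^2+\sup_{s\le t\le T+1}|W(t)-W(s)|^2 .
\]
The discrete Gronwall lemma, applied in $l$ to the expectation of $F$ stopped at
$\theta$, produces a factor which tends to $e^{Kh}$.

It remains to compare the two ends with the statement. By Jensen's inequality,
$F_i\ge\|u_i-V(t_i)\|^2$. At $t_i=\kappa(s)$,
\[
(EF_i)^{1/2}\le\|u_i-z\|_{L_2}+\max_{s_j\le s+4\delta}\|v_j-z\|_{L_2}.
\]
The triple upper limit of the last term is zero. To see this, let $n\to\infty$ and
apply \eqref{s1} with a finitely valued $x\in D(A)$ close to $z$ in $L_2(\cF_s;X)$.
Renaming $\eps$ completes the proof.
\end{proof}

The next lemma shows that the drift absorbs almost no noise while the test scheme
stays near a fixed random variable. Its hypothesis is always satisfied at $t=s$.

\begin{lemma}\label{absorb}
Let $t\in[s,T_1)$, and let $j_0$ be the first index with $s_{j_0}\ge t$. Suppose
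that $v_{j_0}$ converges in $L_2$, as $\sigma\to0$, to some
$\bar z\in L_2(\cF_t;\bar D)$. Then $\Theta(t,t+h)=o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $k$, and let $\vartheta_j^k$ be the $k$-th term in \eqref{theta}.
We first choose finitely many points $x_\iota\in D(A)$ and bounded
$\cF_t$-measurable random variables $c_\iota$ such that
\[
\Psi(v):=\sum_\iota c_\iota\|v-x_\iota\|^2\qquad\text{satisfies}\qquad
E\|\Psi'(\bar z)-Jb_k\|\le\eps .
\]
To do so, enumerate the functions of this form with rational coefficients and with
points from a countable dense subset of $D(A)$. By \eqref{visible} and
Lemma \ref{geom}(iii), for each $\omega$ there is a first one whose derivative at
$\bar z(\omega)$ is within $\eps/2$ of $Jb_k$. Use it if its number is below a large
constant, and use $0$ otherwise.

The map $\Psi'$ is Lipschitz with a deterministic constant. Applying \eqref{s1} with
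$x$ close to $\bar z$, we see that for all sufficiently small $h$
\begin{equation}\label{near}
\limsup_{\sigma\to0}\max_{t\le s_j\le t+h}E\|\Psi'(v_j)-Jb_k\|\le2\eps .
\end{equation}

Next we decompose $\Psi(v_l)$ into a martingale and a sum of bounded variation. For
$(x,a)\in A$ define $\alpha_l(x)$ by
\[
\|v_l-x\|^2-\|v_{l-1}-x\|^2=2\la b\zeta_l,J(v_{l-1}-x)\ra+\alpha_l(x).
\]
By \eqref{smooth} and (C1),
\[
\alpha_l(x)\le\beta_l:=L\|b\zeta_l\|^2+\sigma\big(K\|v_l-x\|^2+2\|a\|\,\|v_l-x\|\big).
\]
Thus $|\alpha_l(x)|\le2\beta_l-\alpha_l(x)$. Summing over $s<s_l\le T_1$ gives
\[
\sum_l|\alpha_l(x)|\le2\sum_l\beta_l+\|z-x\|^2+2\sum_l\la b\zeta_l,J(v_{l-1}-x)\ra .
\]
Put $\alpha_l=\sum_\iota c_\iota\alpha_l(x_\iota)$. From \eqref{s1} with $q=4$ we
conclude that, uniformly in $\sigma$,
\begin{equation}\label{bv}
E\Big(\Big(\sum_l|\alpha_l|\Big)^2\,\Big|\,\cF_s\Big)\le C_\Psi(1+\|z\|^4).
\end{equation}

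Let $t+5\delta\le s_j\le t+h$. We compute $E[\Psi(v_j)W^k(I_j)]$ in two ways, by
Gaussian integration by parts and from the above decomposition. The result is
\[
E\int_{I_j}\la D^k_rv_j,\Psi'(v_j)\ra\,dr
=\sum_{l=j-4p+1}^{j}\Big(\sigma E\la b_k,\Psi'(v_{l-1})\ra+E\big[\alpha_lW^k(I_j)\big]\Big).
\]
Replace $\Psi'$ by $Jb_k$ on both sides, using \eqref{near} and \eqref{Dv}. For
small $\sigma$ we obtain
\[
|\vartheta_j^k|\le C\eps+\frac1\delta E\Big(\omega_\delta\sum_{l=j-4p+1}^j|\alpha_l|\Big),
\]
where $\omega_\delta$ is the largest oscillation of $W^k$ over subintervals of
$[s,T_1]$ of length at most $4\delta$. Each $l$ occurs for at most
$4p=4\delta/\sigma$ indices $j$. Therefore
\[
\sigma\sum_{t<s_j\le t+h}|\vartheta^k_j|\le C\delta+C\eps h
+4E\Big(\omega_\delta\sum_l|\alpha_l|\Big).
\]
By \eqref{bv} and the conditional Schwarz inequality, the last term is at most
$C_\Psi(E\omega_\delta^2)^{1/2}(1+E\|z\|^2)$, which tends to zero with $\delta$.
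Hence $\Theta(t,t+h)\le C\eps h$ for all small $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use the following elementary fact twice. Suppose that a function $g$ on an
interval satisfies $g(t+h)-g(t)\le Ch$ for all $t$ and $h>0$, and that
$\limsup_{h\downarrow0}h^{-1}(g(t+h)-g(t))\le0$ for all $t$. Then $g$ is
non-increasing. Indeed, $Ct-g(t)$ is non-decreasing and its derivative is at least
$C$ almost everywhere, so its increment over an interval of length $h$ is at least
$Ch$.

\emph{Step 1: reduction.} By \eqref{s2} and \eqref{s3}, it suffices to prove
convergence for a dense set of data. So let $u_{0,n}=u_0$ be bounded. Let $G$ be a
right-continuous adapted step process with finitely many values, each a finite
sequence, and let $G_n(t_i)=G(t_i)$. By \eqref{s1}, $E\max_i\|u_n(t_i)\|^4$ is
bounded in $n$.

We proceed by induction over the intervals $[T_0,T_1)$ on which $G$ is constant in
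time. Thus we assume that $u_n(\kappa(T_0))$ converges in $L_2$ to an element of
$L_2(\cF_{T_0};\bar D)$. Conditioning on the value of $G(T_0)$, we may suppose that
$G=b$ is deterministic on $[T_0,T_1)$. If $N=\{0\}$, then \eqref{visible} is trivial.
If $A_n=A$, then by Lemma \ref{geom}(ii) we can arrange \eqref{visible} without
changing $u_n$.

\emph{Step 2: convergence at fixed times.} For $t\in[T_0,T_1]$ let
\[
\varrho(t)=\inf_{z\in L_2(\cF_t;\bar D)}\ \limsup_{n\to\infty}E\|u_n(\kappa(t))-z\|^2 .
\]
The functional is convex, continuous and coercive on a closed convex subset of a
reflexive space, so the infimum is attained. Start the test scheme at time $s$ from
a minimizer for $\varrho(s)$. Since $V(s+h)$ is admissible for $\varrho(s+h)$,
Lemma \ref{compare} with $\theta=\kappa(s+h)$ gives
\[
e^{-Kh}\varrho(s+h)\le\varrho(s)+\eps h+C_\eps\Theta(s,s+h).
\]
Here $\Theta(s,s+h)\le Ch$, and $\Theta(s,s+h)=o(h)$ by Lemma \ref{absorb}. So
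$e^{-Kt}\varrho(t)$ is non-increasing. As $\varrho(T_0)=0$, we have $\varrho\equiv0$.
This means that, for each $t\in[T_0,T_1]$, the sequence $u_n(\kappa(t))$ converges in
$L_2$ to some $u(t)\in L_2(\cF_t;\bar D)$.

\emph{Step 3: uniform convergence.} Now start the test scheme at $s=T_0$ from
$z=u(T_0)$. Step 2 used only that the grids are equidistant with steps tending to
zero. It therefore applies to the test scheme itself, along any sequence
$\sigma\to0$. Hence the hypothesis of Lemma \ref{absorb} holds at every
$t\in[T_0,T_1)$. By subadditivity and the elementary fact, $t\mapsto\Theta(T_0,t)$ is
non-increasing. So $\Theta(T_0,T_1)=0$.

Given $\eps>0$, Lemma \ref{compare} now provides $\delta$ and $p$ such that, for all
large $n$ and all $\theta$,
\begin{equation}\label{close}
E\|u_n(\theta)-V(\theta)\|^2
+\tau_nE\sum_{\kappa(T_0)<t_i\le\theta}\|B_n(u_n(t_i))-U(t_i)\|^2\le\eps^3 .
\end{equation}
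Take for $\theta$ the first grid point at which $\|u_n-V\|\ge\eps$, or $\kappa(T_1)$
if there is none. This gives
\[
P\Big(\sup_{T_0\le t\le T_1}\|u_n(\kappa(t))-V(\kappa(t))\|\ge\eps\Big)\le\eps .
\]
The process $V$ is continuous and does not depend on $n$. Hence $u_n\circ\kappa$ is a
Cauchy sequence for uniform convergence in probability on $[T_0,T_1]$, and its limit
is continuous. The bound on the fourth moments gives convergence in mean square.

Finally take $\theta=\kappa(T_1)$ in \eqref{close}. Since $U$ is continuous in $L_2$
and does not depend on $n$, the processes
$\sum_{\kappa(T_0)<t_i\le\kappa(T_1)}B_n(u_n(t_i))1_{[t_i,t_{i+1})}$ form a Cauchy
sequence in $\cL$. Their sum over the intervals $[T_0,T_1)$ is $\Gamma_n(G_n)$.

Any two approximating sequences can be interlaced, so the limits do not depend on
the sequence.
\end{proof}

\begin{rk}\label{range}
In the proof of Proposition \ref{key}, $B$ enters only through (C1) and (C4). The
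convergence of $\Gamma_n(G_n)$ therefore holds for maps $B$ with values in any
separable Banach space.
\end{rk}

\begin{rk}
Let $B$ be Lipschitz on $X$, and let $D(A)$ lie in no closed affine hyperplane. The
Yosida approximations $A_\eta=(R_\eta-I)/\eta$ are Lipschitz. They satisfy (C1) and
(C2) with a common, larger $K$. Since $A_\eta(x-\eta a)=a$ for $(x,a)\in A$, their
resolvents converge to those of $A$. For fixed $\eta$ the scheme converges to the
classical solution $u_\eta$ of the equation with drift $A_\eta$. Choosing the time
step small in terms of $\eta$, we deduce from Theorem \ref{TK} that
$E\sup_t\|u_\eta(t)-u(t)\|^2\to0$.

It follows that every strong solution is the mild solution. Indeed, let
$d\bar u=a\,dt+B(\bar u)\,dW$ and $\bar u(0)=u_0$, where $a\in A(\bar u)$ is square
integrable. Put $y=A_\eta u_\eta$ and $x=\bar u-R_\eta u_\eta$, so that
$\bar u-u_\eta=x-\eta(a-y)+\eta a$. As $J$ is Lipschitz and monotone,
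\[
\la a-y,J(\bar u-u_\eta)\ra\le\la a-y,Jx\ra+L\eta\|a\|\,\|a-y\|
\le\tfrac K2\|x\|^2+L\|a\|\,\|\eta a-\eta y\| .
\]
Since $\eta y=R_\eta u_\eta-u_\eta\to0$ in $L_2$, inequality \eqref{smooth} and
Gronwall's lemma give $\bar u=u$.
\end{rk}

\begin{rk}
Theorem \ref{main} fails in $L_p$ for $1<p<2$, by a known linear example
(cf.\ \cite{NW}). Take $X=L_p(\RR/\mathbb Z)$, $A=d/d\xi$, $u_0=0$, $T=1$, one
Wiener process, and a constant coefficient $b\in L_p\setminus L_2$. Then
\[
E\|u^\tau(1)\|^p=c_p\int_0^1\Big(\tau\sum_{l=1}^{m-1}|R_\tau^lb(\xi)|^2\Big)^{p/2}d\xi .
\]
This tends to infinity by Fatou's lemma, because
$R_\tau^{\lceil t/\tau\rceil}b\to b(\cdot+t)$ in $L_p$.
\end{rk}

\section{Uniqueness and rate of convergence in Hilbert spaces}

In this section $X=H$ is a Hilbert space, with inner product $(\cdot,\cdot)$ and norm
$|\cdot|$. Let $Y_0$ be the linear span of $D(A)-D(A)$. Its closure is $Y=N^\perp$.
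By Lemma \ref{geom}(ii), projecting each $B_k$ onto $Y$ does not change $u^\tau$, and
it preserves (C1). For the uniqueness theorem we therefore assume that the $B_k$ take
values in $Y$.

\begin{Def}\label{intsol}
Let $u$ be a continuous adapted $\bar D$-valued process with $u(0)=u_0$ and
$E\sup_t|u(t)|^2<\infty$. Let $G\in\cL$ have components in $Y$, and put
$M(t)=\int_0^tG\,dW$. The pair $(u,G)$ is an \emph{integral solution} of \eqref{eq}
if, for every $(x,a)\in A$, the process
\begin{multline*}
Z^{x,a}(t)=|u(t)-x|^2-2\int_0^t(u-x,dM)\\
-\int_0^t\big(2(u-x,a)+K|u-x|^2+|G|^2-\mu|G-B(x)|^2\big)\,ds
\end{multline*}
is almost surely non-increasing.
\end{Def}

For a solution in the usual sense, with $G=B(u)$, this is what It\^o's formula and
(C1) give.

\begin{Th}\label{unique}
Let (C1)--(C3) hold, and let the $B_k$ take values in $Y$. Then the pair $(u,G)$ of
Theorem \ref{main} is the only integral solution of \eqref{eq}.
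\end{Th}

For a rate of convergence we need conditions on the data. None is imposed on the
solution.

\medskip
{\bf (T1)} There are a separable Hilbert space $\cV$, continuously embedded in $H$, a
point $x_0\in H$ and a constant $C$ such that for all $(x,a)\in A$
\[
|a|_*:=\sup_{|h|_\cV\le1}(a,h)\le C(1+|x|^2)-(a,x-x_0).
\]

{\bf (T2)} The initial value is a non-random element of $D(A)$. The map $B$ is
Lipschitz on $H$, and $\sum_k|B_k(x)|^2_\cV\le C(1+|x|^2)$ for $x\in H$.
\medskip

By (C1), condition (T1) holds if $A$ has a bounded selection on
$\{x_0+h:|h|_\cV\le1\}$. For differential operators one can typically take for $\cV$
a Sobolev space of high order.

\begin{Th}\label{rate}
Let (C1), (C2), (T1) and (T2) hold. Then for every $\nu<1/8$ there is a constant $C$,
independent of $\tau\le\eta_0$, such that
\[
E\max_{0\le i\le m}|u(t_i)-u^\tau(t_i)|^2\le C\tau^{2\nu}.
\]
\end{Th}

Both proofs use the following lemma. Its first part shows that (T1) always holds with
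a space $\cV$ which is dense in $Y$.

\begin{lemma}\label{var}
Assume (C1) and (C2).

(i) For any finite or infinite sequence $(x_l)_{l\ge1}$ in $D(A)$, condition (T1)
holds with a space $\cV\subset Y$ containing all differences $x_l-x_{l'}$. If the
sequence is finite, $\cV$ is their span.

(ii) Assume (T1), and let $u_{i+1}=u_i+\tau a_{i+1}+m_i$ with
$a_{i+1}\in A(u_{i+1})$, $0\le i<m$. Then
\begin{equation}\label{Sigma}
\Sigma_\tau:=\tau\sum_{i=1}^m|a_i|_*\le C\big(1+\max_i|u_i|^2\big)
+\sum_{i<m}\big(\tfrac12|m_i|^2+(u_i-x_0,m_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) Choose $a_l\in A(x_l)$ and $p_l>0$ with $\sum_lp_l=1$ and
$\sum_lp_l(|x_l|^2+|a_l|^2)<\infty$. Put $x_0=\sum_lp_lx_l$. For $(x,a)\in A$,
condition (C1) gives
\[
(a,x-x_l)\le c_l:=\tfrac K2|x-x_l|^2+|a_l|\,|x-x_l| .
\]
Hence $|(a,x-x_l)|\le2c_l-(a,x-x_l)$, and
\[
\tfrac12\sum_lp_l|(a,x_l-x_0)|\le\sum_lp_l|(a,x-x_l)|\le C(1+|x|^2)-(a,x-x_0).
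\]
Take for $\cV$ the image of $\ell_2$ under
$\xi\mapsto\frac12\sum_l\xi_lp_l(x_l-x_0)$, with the quotient norm.

(ii) Sum the inequalities
$-2\tau(a_{i+1},u_{i+1}-x_0)\le|u_i+m_i-x_0|^2-|u_{i+1}-x_0|^2$ and use (T1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Denote the pair from Theorem \ref{main} by $(u^*,G^*)$. Write $u_i=u^\tau(t_i)$ and
$m_i=B^\tau(t_i)\Delta_iW$. For $(x,a)\in A$, \eqref{smooth} and (C1) give
\begin{multline*}
|u_{i+1}-x|^2\le|u_i-x|^2+2(u_i-x,m_i)+|m_i|^2\\
+\tau\big(2(u_{i+1}-x,a)+K|u_{i+1}-x|^2-\mu|B(u_{i+1})-B(x)|^2\big).
\end{multline*}
Sum over $s\le t_i<t$, where $t<T$. By \eqref{conv} every sum converges in
probability; in particular $\sum|m_i|^2\to\int_s^t|G^*|^2dr$. Hence $(u^*,G^*)$ is an
integral solution.

Let $(u,G)$ be any integral solution. The graph $A$ is separable, and $B$ is
continuous on it by (C1). Write $\int(u-x,dM)=\int(u,dM)-(x,M)$. Then almost surely
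$Z^{x,a}$ is non-increasing for all $(x,a)\in A$ simultaneously. Its variation
$Z^{x,a}(0)-Z^{x,a}(T)$ is integrable. Subtracting two such processes, we see that
$(u-M,h)$ has integrable variation for every $h\in Y_0$.

Let $\cV\subset Y_0$ be a finite dimensional space from Lemma \ref{var}(i). Let $\chi$
be the orthogonal projection of $u-M$ onto $\cV$. Take a bounded $G'\in\cL$ with
components in $\cV$ such that $M'=\int G'dW$ is bounded. By approximation and
stopping, $G^*$ is a limit in $\cL$ of such processes, with varying $\cV$. Define
$v_0=u_0$ and
\[
v_j=v_{j-1}+\tau a_j+M'(t_j)-M'(t_{j-1}),\qquad a_j\in A(v_j).
\]
By Proposition \ref{key}, \eqref{s2} and \eqref{s3}, the step processes formed from
$v_j$ and $B(v_j)$ converge to $S(G')$ and $\Gamma(G')$.

For $t\ge t_j$ put $M_j(t)=M'(t)-M'(t_j)$ and $X_j=v_j+M_j$. Expand
\[
|u-X_j|^2=|u-v_j|^2-2(u-v_j,M_j)+|M_j|^2 .
\]
Use $Z^{v_j,a_j}$ for the first term and It\^o's formula in $\cV$ for the other two.
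This gives
\begin{multline*}
d|u-X_j|^2\le\big(2(u-X_j,a_j)+K|u-v_j|^2+|G-G'|^2-\mu|G-B(v_j)|^2\big)dt\\
+2(M_j,a_j\,dt-d\chi)+2(u-X_j,dM-dM').
\end{multline*}
The last term is a martingale, by the Davis inequality. Since $X_j-X_{j-1}=\tau a_j$,
\[
2\tau(u-X_j,a_j)\le|u-X_{j-1}|^2-|u-X_j|^2 .
\]

Let $w$ be given by \eqref{w} with $\sigma=\tau\le\delta/4$, and put
\[
F(t)=\sum_jw(t-t_j)E|u(t)-X_j(t)|^2,\qquad t\ge4\delta .
\]
The weights sum to one, $\int w\,dr=\tau$, and
\[
\big|w'(t-t_j)+\tau^{-1}\big(w(t-t_{j+1})-w(t-t_j)\big)\big|\le C\tau^2\delta^{-3}.
\]
Summation by parts in $j$ therefore yields
\begin{multline*}
F(t)-F(4\delta)\le C\tau\delta^{-2}
+CE\big[\omega_\delta(\Sigma_\tau+\operatorname{Var}\chi)\big]\\
+E\int_{4\delta}^t\sum_jw(r-t_j)\big(K|u-v_j|^2+|G-G'|^2-\mu|G-B(v_j)|^2\big)\,dr .
\end{multline*}
Here $\omega_\delta$ is the largest oscillation of $M'$ over intervals of length
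$4\delta$. It is bounded and tends to zero with $\delta$. By \eqref{Sigma} and
\eqref{s1}, $E(\Sigma_\tau^2|\cF_0)\le C(1+|u_0|^4)$, so the $\Sigma_\tau$ are
uniformly integrable. Letting $\tau\to0$ and then $\delta\to0$, we get
\[
E|u(t)-S(G')(t)|^2+\mu E\int_0^t|G-\Gamma(G')|^2dr
\le E\int_0^t\big(K|u-S(G')|^2+|G-G'|^2\big)dr .
\]
Now let $G'\to G^*$. Then $S(G')\to u^*$ and $\Gamma(G')\to G^*$. Since $\mu>1$,
Gronwall's lemma gives $u=u^*$ and $G=G^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We may assume $\nu>0$. Put $\alpha=4\nu<1/2$. By \eqref{s1} and Gronwall's lemma, all
moments of $\max_i|u^\tau(t_i)|$ are bounded in $\tau$. So all moments of
$\sup_t|u(t)|$ are finite. Let $M=\int B(u)\,dW$. By (T2) and Kolmogorov's criterion,
the $\alpha$-H\"older constant $\Lambda$ of $M$ in $\cV$ has all moments.

We first compare, path by path, two schemes driven by $M$. Let $\sigma=\tau/l$ with an
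integer $l$, and $s_j=j\sigma$. Starting both sequences from $u_0$, define
\begin{align*}
u_i&=u_{i-1}+\tau a_i+M(t_i)-M(t_{i-1}),& a_i&\in A(u_i),\\
v_j&=v_{j-1}+\sigma a_j'+M(s_j)-M(s_{j-1}),& a_j'&\in A(v_j).
\end{align*}
Let $\Sigma_\tau$ and $\Sigma_\sigma$ be the corresponding sums \eqref{Sigma}. By
\eqref{s1} and \eqref{Sigma}, the expectation of
\[
\xi:=1+\max_i|u_i|^2+\max_j|v_j|^2+\Lambda^2+\Lambda(\Sigma_\tau+\Sigma_\sigma)
\]
is bounded independently of $\tau$ and $\sigma$. Put
\begin{gather*}
e_{ij}=u_i-M(t_i)-v_j+M(s_j),\qquad f_{ij}=|e_{ij}|^2,\\
\eta=\frac{\tau\sigma}{\tau+\sigma},\qquad p_1=\frac\eta\tau,\qquad p_2=\frac\eta\sigma ,
\end{gather*}
so that $p_1+p_2=1$. For $i,j\ge1$ we have $f_{ij}-f_{i-1,j}\le2\tau(a_i,e_{ij})$ and
$f_{ij}-f_{i,j-1}\le-2\sigma(a_j',e_{ij})$. By (C1),
\[
2(a_i-a_j',e_{ij})\le K|u_i-v_j|^2+2(|a_i|_*+|a'_j|_*)\Lambda|t_i-s_j|^\alpha .
\]
Combining these inequalities, we obtain
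\begin{multline}\label{walk}
(1-2K\eta)f_{ij}\le p_1f_{i-1,j}+p_2f_{i,j-1}\\
+C|t_i-s_j|^\alpha\big(\eta\Lambda^2+\Lambda(p_1\tau|a_i|_*+p_2\sigma|a'_j|_*)\big).
\end{multline}
On the axis $j=0$, condition (C1) with a fixed $a_0\in A(u_0)$ gives
\[
f_{i0}\le\tau\sum_{r=1}^i\big(K|u_r-u_0|^2+2|a_0||u_r-u_0|+2|a_r|_*\Lambda t_i^\alpha\big)
\le C\xi t_i^\alpha .
\]
In the same way $f_{0j}\le C\xi s_j^\alpha$.

Consider an auxiliary random walk which moves from $(i,j)$ to $(i-1,j)$ with
probability $p_1$ and to $(i,j-1)$ with probability $p_2$, and stops on the axes.
Denote its expectation by $\mathbf E$. It makes at most $T/\tau+T/\sigma=T/\eta$
steps, and $(1-2K\eta)^{-T/\eta}\le e^{4KT}$. Charge $\tau|a_i|_*$ for a step of the
first kind and $\sigma|a_j'|_*$ for a step of the second kind. The expected charge at
$(i,j)$ is $p_1\tau|a_i|_*+p_2\sigma|a'_j|_*$, and the total charge along any path is
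at most $\Sigma_\tau+\Sigma_\sigma$. Iterating \eqref{walk}, we therefore get
\[
f_{ij}\le C\xi\,\mathbf E\max|t_{i'}-s_{j'}|^\alpha ,
\]
where the maximum is over the points $(i',j')$ visited by the walk from $(i,j)$.

Along the walk, $t_{i'}-s_{j'}$ is a martingale whose steps have variance
$\eta(\tau+\sigma)$. By Doob's inequality, $f_{ij}\le C\xi\tau^{\alpha/2}$ whenever
$|t_i-s_j|\le\tau$. The same bound then holds for $|u_i-v_j|^2$. By \eqref{s2} and
\eqref{conv}, $v$ converges to $u$ as $\sigma\to0$. Hence
\[
E\max_i\sup_{|t-t_i|\le\tau}|u_i-u(t)|^2\le C\tau^{2\nu}.
\]
Finally, \eqref{s2} and the Lipschitz property of $B$ give
\begin{align*}
E\max_{i\le r}|u_i-u^\tau(t_i)|^2&\le CE\int_0^{t_r}|B(u(t))-B^\tau(t)|^2dt\\
&\le C\tau^{2\nu}+C\tau\sum_{i<r}E|u_i-u^\tau(t_i)|^2 .
\end{align*}
The discrete Gronwall lemma finishes the proof.
\end{proof}

\section{Examples}

\subsection{Variational inequalities with gradient noise}
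Let $V\hookrightarrow H\hookrightarrow V^*$ be a triple with dense embeddings and with
$V$ separable and reflexive. Let $A_0:V\to V^*$ be hemicontinuous and of linear
growth. Assume the strong monotonicity and Lipschitz conditions of \cite{GM2}:
\begin{gather*}
2\la x-x',A_0(x)-A_0(x')\ra+|B(x)-B(x')|^2+\lambda|x-x'|_V^2\le K|x-x'|^2,\\
|B(x)-B(x')|^2\le L_1|x-x'|^2_V ,
\end{gather*}
with $\lambda,L_1>0$. For any proper, convex, lower semicontinuous function $\phi$ on
$V$, put
\[
A=\{(x,a)\in V\times H:\ a\in A_0(x)-\partial\phi(x)\}.
\]
Then (C1) holds with $\mu=1+\lambda/(2L_1)$. Condition (C2) is the solvability of a
strongly monotone elliptic variational inequality; see \cite{Ba}. Thus Theorem
\ref{main} applies for every $u_0$ satisfying (C3). Condition (C1) also holds for the
map $x\mapsto(B(x),\eps x)\in\XX\times V$ with small $\eps$. By Remark \ref{range},
the approximations converge in $L_2(\Omega\times[0,T];V)$ as well, and so $G=B(u)$.

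For $\phi=0$ the solution constructed in \cite{KR,Pa} is an integral solution, by
It\^o's formula. By Theorem \ref{unique} it equals $u$. In general no compatibility
between $\phi$ and $B$ is needed. For example, take $V=H^1_0(\mathcal O)$,
$A_0=\Delta$ and $B_k(x)=\beta_k\cdot\nabla x$, with measurable vector fields
satisfying $\sum_k\beta_k\otimes\beta_k\le cI$ for some $c<2$. Then $\phi$ may be the
indicator function of any non-empty closed convex subset of $V$, such as an obstacle
set or $\{|\nabla x|\le1\}$.

\subsection{Singular diffusion equations in $L_p$}
Let $\mathcal O\subset\RR^d$ be a bounded Lipschitz domain and $1\le r<\infty$.
Consider
\[
du=\operatorname{div}(|\nabla u|^{r-2}\nabla u)\,dt+\sum_kg_k(\xi,u)\,dW^k
\]
with homogeneous Neumann conditions. For $r=1$ this is the total variation flow. The
resolvents of the drift in $L_2$ fix $0$ and are contractions for every $L_p$ norm
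\cite{BC,ACM}. Hence, for $2\le p<\infty$, the part of the drift in
$L_p(\mathcal O)$ is dissipative, is densely defined, and satisfies (C2).

Suppose that $\sum_k|g_k(\xi,y)-g_k(\xi,y')|^2\le C|y-y'|^2$ and
$(\sum_kg_k(\cdot,0)^2)^{1/2}\in L_p$. The norm of $\XX$ is equivalent to
$\|(\sum_kb_k^2)^{1/2}\|_{L_p}$, so $B$ is Lipschitz. By Theorem \ref{main}, for every
$u_0\in L_p$ the scheme converges uniformly in time in the $L_p$ norm, and the limit
has continuous paths in $L_p$. The $g_k$ need only be measurable in $\xi$.

\subsection{An equation for which the order is $1/8$}

\begin{Th}\label{sharp}
There are a Hilbert space $H$, an operator $A$ and an element $b\in H$ with the
following properties. For $T=1$, $u_0=0$, one Wiener process and $B\equiv b$,
conditions (C1), (C2), (T1) and (T2) hold. For every $\nu>1/8$ and all sufficiently
small $\tau$,
\[
E|u(1)-u^\tau(1)|^2\ge\tau^{2\nu}.
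\]
\end{Th}

The idea is to record the restoring force of a penalized Wiener process in a transport
equation. The scheme blurs this record on the scale $\sqrt\tau$.

\begin{proof}
Write $x^-=\max(-x,0)$. For $0<\ell\le1$ define an operator in
$\RR\times L_2(0,\infty)$ by
\[
A_\ell(x,y)=(x^-/\ell,\,-y')\qquad\text{for }y\in H^1(0,\infty)
\text{ with }y(0)=x^-/\sqrt\ell .
\]
For two points of the domain, the inner product of their difference with the
difference of their images is
\[
\ell^{-1}(x_1-x_2)(x_1^--x_2^-)+(2\ell)^{-1}(x_1^--x_2^-)^2\le0 .
\]
The resolvent equation can be solved first for $x$ and then for $y$. The resolvents
are positively homogeneous contractions.

Let $A$ be the orthogonal sum of the operators $A_\ell$ with $\ell=2^{-k}$, $k\ge1$,
and let the $k$-th component of $b$ be $(1/k,0)$. Then (C1) and (C2) hold. Both $0$
and $b$ belong to $D(A)$. By Lemma \ref{var}(i), (T1) and (T2) hold with $\cV=\RR b$.

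By \eqref{s2}, including the noise in the first step changes $u^\tau$ by
$O(\sqrt\tau)$ in $L_2$. We may therefore include it. By homogeneity, the $k$-th
component of the scheme is then $k^{-1}(x_i,y_i)$, where $x_0=0$, $y_0=0$ and
\[
x_i=x_{i-1}+\frac\tau\ell x_i^-+\Delta_{i-1}W,\qquad
y_i+\tau y_i'=y_{i-1},\qquad y_i(0)=g_i:=\frac{x_i^-}{\sqrt\ell}.
\]
Solving the recursion for $y_i$ gives
\[
y_m(\xi)=\sum_{l=0}^{m-1}g_{m-l}\,\pi_l,\qquad
\pi_l=e^{-\xi/\tau}\frac{(\xi/\tau)^l}{l!}.
\]
For fixed $\ell$, the $x_i$ converge to the solution of $dx=\ell^{-1}x^-dt+dW$,
$x(0)=0$. Put $g=x^-/\sqrt\ell$. The Poisson weights concentrate at $l\tau=\xi$, so the
limit of $y_m$ equals $g(1-\xi)$ for $0<\xi<1$. Consequently, for every $k$,
\begin{equation}\label{low}
k^2E|u(1)-u^\tau(1)|^2\ge E\int_0^{1/2}g^2dt
-2E\Big(\sup_{1/2\le\xi\le1}|y_m(\xi)|\int_0^{1/2}g\,dt\Big).
\end{equation}

We first bound $I:=E\int_0^{1/2}g^2dt$ from below. By It\^o's formula,
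\[
\frac d{dt}E(x^-)^2=-\frac2\ell E(x^-)^2+P(x<0).
\]
Hence $E(x^-)^2\le\ell/2$ and $\int_0^{1/2}P(x<0)\,dt\le2I+\ell/2$. Let $z=x-W\ge0$,
so that $\int_0^{1/2}g\,dt=\sqrt\ell\,z(1/2)$. Since $z\ge W^--x^-$, we have
$Ez(1/2)\ge c>0$ for small $\ell$. Since $Ex(t)^2\le t$, we have $Ez(1/2)^2\le2$. The
Schwarz inequality gives $c^2\ell\le I(2I+\ell/2)$. Thus $I\ge c'\sqrt\ell$ for small
$\ell$, with $c'>0$.

Next we estimate $y_m$. Let $\alpha<1/2$, and let $\Lambda$ be the $\alpha$-H\"older
constant of $W$ on $[0,1]$. Put $z_i=x_i-W(t_i)$, and extend $z_i$ and $W$ by zero to
negative times. With $q=\tau/\ell$,
\[
z_i=\max\Big(z_{i-1},\ \frac{z_{i-1}-qW(t_i)}{1+q}\Big).
\]
The right-hand side is $1$-Lipschitz in $(z_{i-1},W(t_i))$ for the maximum norm. By
induction, $|z_{i+l}-z_i|\le\Lambda(l\tau)^\alpha$. Now
$g_i=\sqrt\ell(z_i-z_{i-1})/\tau$ and $\pi_l-\pi_{l-1}=\pi_l(\xi-l\tau)/\xi$, where
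$\pi_{-1}=0$. Summation by parts gives
\[
y_m(\xi)=\frac{\sqrt\ell}{\tau\xi}\sum_{l\ge0}
\big(z_{m-l}-z_{m-\lfloor\xi/\tau\rfloor}\big)(\xi-l\tau)\pi_l ,
\]
because $\sum_l(\xi-l\tau)\pi_l=0$. As $\sum_l(\xi-l\tau)^2\pi_l=\xi\tau$, it follows
that
\[
\sup_{1/2\le\xi\le1}|y_m(\xi)|\le C\Lambda\sqrt\ell\,\tau^{(\alpha-1)/2}.
\]
So the right-hand side of \eqref{low} is at least
$c'\sqrt\ell-C\ell\tau^{(\alpha-1)/2}$, with constants independent of $\ell$ and
$\tau$.

Given $\nu>1/8$, choose $\gamma$ with $1/2<\gamma<\min(4\nu,1)$ and
$\alpha\in(1-\gamma,1/2)$. Choose $k$ so that $\tau^\gamma/2<2^{-k}\le\tau^\gamma$.
Then $\sqrt\ell\,\tau^{(\alpha-1)/2}\to0$ as $\tau\to0$. Hence for small $\tau$ the
mean square error is at least a positive constant times
$\tau^{\gamma/2}|\log\tau|^{-2}$. This dominates both $\tau^{2\nu}$ and the effect
$O(\tau)$ of changing the first step.
\end{proof}

\end{document}
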